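\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Williams showed that for every positive $m \equiv 0,1 \, (4)$ the class number sums $\sum_r H(4n-mr^2)$, plus an explicit correction term, are the coefficients of a vector-valued modular or quasimodular form of weight two, and he computed its Petersson products with cusp forms. We give a short proof of both results by writing this form as a sum of two theta integrals. The correction term comes from averaging a binary theta function against $e^{-|t|}$. That theta function is a derivative, so its average is orthogonal to cusp forms. The proof uses no Jacobi forms, Eisenstein series of half-integral weight, local densities or holomorphic projection.
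\end{abstract}

\title{Vector-valued Hirzebruch-Zagier series as theta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For $n>0$, the \textbf{Hurwitz class number} $H(n)$ counts the $SL_2(\Z)$-classes of positive definite integral binary quadratic forms of discriminant $-n$, each weighted by the reciprocal of the order of its stabilizer in $PSL_2(\Z)$. One puts $H(0)=-\frac{1}{12}$ and $H(n)=0$ for $n<0$.

The sums $\sum_r H(4n-r^2)$ were evaluated by Kronecker and Hurwitz. For a prime $p \equiv 1 \, (4)$, Hirzebruch and Zagier \cite{HZ} turned the sums $\sum_r H((4n-r^2)/p)$ into the coefficients of a modular form of weight two by adding a sum over the integers of norm $n$ in $\mathbb{Q}(\sqrt p)$. Williams \cite{W} extended this to every positive $m \equiv 0,1 \, (4)$, including squares, and determined the Petersson products of the resulting vector-valued series. This note gives a simpler proof of his theorem.

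To state it, consider the quadratic form $N(r,b) = (mr^2-b^2)/4$, and the even lattice and its dual
$$\Lambda = \{(r,b) \in \Z^2 : \; b \equiv mr \ (2)\}, \qquad \Lambda' = \{(r,b) \in \mathbb{Q} \times \Z : \; mr - mb \in 2\Z\}.$$
Put $Q=-N$, $A = \Lambda'/\Lambda$ and $\beta = (2/m,0)$, and let $\langle \lambda,\mu \rangle = Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$. With $\tau = x+iy$ and $q = e^{2\pi i \tau}$, the \textbf{Hirzebruch-Zagier series} is the $\C[A]$-valued series
\begin{equation}\label{F}
F(\tau) = -12 \sum_{\gamma \in A} \sum_{n \in \Z - Q(\gamma)} \sum_{r \in \Z - \langle \gamma,\beta \rangle} H(4n-mr^2)\, q^n \fe_{\gamma} \; - \; 3 \sum_{\substack{\lambda = (r,b) \in \Lambda' \\ N(\lambda)>0}} \big( \sqrt m \, |r| - |b| \big)\, q^{N(\lambda)} \fe_{\lambda}.
\end{equation}
Its constant term is $\fe_0$. Let $\fw = 0$ if $m$ is not a square, and otherwise let
$$\fw = \frac{1}{2\sqrt m} \sum_{b \bmod \sqrt m} \Big( \fe_{(b/\sqrt m,\, b)} + \fe_{(-b/\sqrt m,\, b)} \Big).$$

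\begin{thm}[Williams]\label{main}
Let $m \equiv 0,1 \, (4)$ be positive.

(i) The series $F$ converges, and $F^*(\tau) = F(\tau) - \frac{3}{\pi y}\fw$ has weight two for the Weil representation attached to $Q$. Thus $F$ is a modular form if $m$ is not a square, and a quasimodular form if it is.

(ii) Let $f = \sum_{n,\gamma} c(n,\gamma) q^n \fe_{\gamma}$ be a cusp form of weight two for this representation. The Dirichlet series $L(f,s) = \sum_{l \ge 1} c(l^2/m, l\beta)\, l^{-s}$ continues meromorphically to $\C$, it is holomorphic at $s=2$, and
$$(f,F^*) = \frac{m}{2\pi} L(f,2).$$
\end{thm}

In the language of \cite{W}, this says that $F$ is the Poincar\'e square series $Q_{2,1/m,\beta}$ (Corollary \ref{PSS}). The proof there continues a nonholomorphic Jacobi Eisenstein series analytically, matches its local factors with those of Zagier's Eisenstein series of weight $3/2$, quotes the Fourier expansion of the latter, and applies the weight two holomorphic projection of \cite{W2}. The approach to class number relations in \cite{M} also rests on Zagier's series and holomorphic projection. Hirzebruch and Zagier use Zagier's series together with a completion of the correction term, whose modularity requires a separate Fourier transform computation.

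We prove instead the identity
\begin{equation}\label{key}
F^* = -6(I+W), \qquad I(\tau) = \int_{SL_2(\Z) \backslash \HH} \Theta(\tau,z) \dd\mu(z), \qquad W(\tau) = \frac12 \int_{-\infty}^{\infty} \theta(\tau,t)\, e^{-|t|} \dd t,
\end{equation}
where $\Theta$ and $\theta$ are Siegel theta functions of weight two, of signatures $(2,2)$ and $(1,1)$. The right side is visibly modular, and both integrals are evaluated by writing down a primitive. The formula for $W$ is the main point. Since $\theta$ is the $\tau$-derivative of a function of weight zero, $W$ is orthogonal to cusp forms, and this replaces holomorphic projection. Theorem \ref{main} then needs only two quoted results: the transformation law of theta functions, and the Rankin-Selberg method for $SL_2(\Z)$. The two congruence classes of $m$ are treated together.

Several ingredients come from earlier work. The splitting into two nonholomorphic forms is due to Hirzebruch and Zagier, and $W$ is a vector-valued version of the function in section 2.3 of \cite{HZ}. The closest argument to ours is that of Funke and Millson \cite{FM}, who realize the two forms as theta integrals in the interior and on the Borel-Serre boundary of a Hilbert modular surface. Binary theta functions are integrated over finite intervals of $t$ in \cite{Zw} and \cite{CL}, but we know of no earlier source for the formula for $W$ in \eqref{key}. The kernel $\Theta$ comes from Kudla and Millson \cite{KM}, and the evaluation of $I$ is due to Funke \cite{Fu}. We reprove it using the derivative of Kudla's Green function \cite{K}, in the manner of Bruinier and Funke \cite{BF}. Our use of the Rankin-Selberg method follows \cite{Z1} and \cite{BF}.

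\section{Background}

Write $\e(w) = e^{2\pi i w}$, $\Gamma = SL_2(\Z)$ and $\Gamma_{\infty} = \{\pm \left(\begin{smallmatrix} 1 & n \\ 0 & 1 \end{smallmatrix}\right) : n \in \Z\}$. A second variable in $\HH$ is denoted $z = u+iv$, and $\mathrm{d}\mu = v^{-2} \dd u \dd v$. The \textbf{Weil representation} attached to $Q$ is the unitary representation of $\Gamma$ on $\C[A]$ given on the natural basis by
$$\rho \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right) \fe_{\gamma} = \e(-Q(\gamma))\, \fe_{\gamma}, \qquad \rho \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right) \fe_{\gamma} = \frac{1}{\sqrt{|A|}} \sum_{\gamma' \in A} \e(\langle \gamma,\gamma' \rangle)\, \fe_{\gamma'}.$$
For $M = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \Gamma$ put $f|_k M(\tau) = (c\tau+d)^{-k} \rho(M)^{-1} f(M\tau)$. A function $f : \HH \to \C[A]$, holomorphic or not, \textbf{has weight $k$} if $f|_k M = f$ for all $M$. In weight two, taking $M=-1$ gives $f_{-\gamma} = f_{\gamma}$, and the \textbf{Petersson product} is
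$$(f,g) = \int_{\Gamma \backslash \HH} f \cdot \overline{g} \dd x \dd y, \qquad f \cdot \overline g = \sum_{\gamma \in A} f_{\gamma} \overline{g_{\gamma}}.$$

\begin{rem}
Our coordinates translate into those of \cite{W} as follows. Let $\delta \in \{0,1\}$ be the parity of $m$. Substituting $(r,b) = (x_2, 2x_1 + \delta x_2)$ identifies $\Lambda$ with $\Z^2$, $Q$ with $x_1^2 + \delta x_1x_2 - \frac{m-\delta}{4}x_2^2$, and $\beta$ with $(-\delta/m,2/m)$. The second term of \eqref{F} contributes $-6\sqrt m\, (|r| - \sqrt{r^2-4n/m})$ to the coefficient of $q^n \fe_{\gamma}$ for each $r \in \Z - \langle \gamma,\beta \rangle$ such that $mr^2-4n$ is a nonzero square, and half of that amount if $mr^2=4n$. This is the correction given by the constants $A(n,r,\gamma)$ of \cite{W}. (The term $12\sqrt n$ in equation (2) there should be read as $6\sqrt n$ for each $r$ with $mr^2=4n$.)
\end{rem}

The two results that we quote are the following.

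\smallskip
\textbf{Theta functions.} Let $(L,N)$ be any even lattice of signature $(k,k)$, and choose real linear coordinates in which $4N = \xi_1^2 + \dots + \xi_k^2 - \eta_1^2 - \dots - \eta_k^2$. For the Weil representation attached to $-N$, the series
\begin{equation}\label{siegel}
y^{k/2} \sum_{\lambda \in L'} P(\lambda)\, e^{-\pi y (\eta_1^2 + \dots + \eta_k^2)} q^{N(\lambda)} \fe_{\lambda}
\end{equation}
has weight $0$ if $P=1$, and weight $2$ if $P = \xi_1^2 - \frac{1}{2\pi y}$. This consequence of Poisson summation is Theorem 4.1 of \cite{Bo} for the polynomials $1$ and $\xi_1^2$.

\smallskip
\textbf{The Rankin-Selberg method.} Let $G : \Gamma \backslash \HH \to \C$ be continuous, and $O(v^{-\ell})$ as $v \to \infty$ for every $\ell$. The integral $\mathcal{R}(G,s) = \int_0^{\infty} \int_0^1 G(z) v^{s-2} \dd u \dd v$ continues meromorphically from $\mathrm{Re}(s)>1$ to $\C$. It has at most a simple pole at $s=1$, and
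\begin{equation}\label{RS}
\mathrm{Res}_{s=1}\, \mathcal{R}(G,s) = \frac{3}{\pi} \int_{\Gamma \backslash \HH} G \dd\mu.
\end{equation}
Indeed, $\mathcal{R}(G,s)$ is the integral of $G$ against the classical Eisenstein series of weight zero; see \cite{Z2}.

\smallskip
Finally, the nonholomorphic parts of $I$ and $W$ will cancel because of the identity
\begin{equation}\label{B}
B(b,y) := \frac{e^{-\pi b^2 y}}{2\pi \sqrt y} - |b| \int_{|b|\sqrt y}^{\infty} e^{-\pi w^2} \dd w = \frac{1}{2\pi} \int_{-\infty}^{\infty} \frac{p^2}{p^2+b^2}\, e^{-\pi y(p^2+b^2)} \dd p.
\end{equation}
It holds because both sides vanish as $y \to \infty$ and have $y$-derivative $-\frac{1}{4\pi} y^{-3/2} e^{-\pi b^2 y}$.

\section{The correction term}

For $\lambda = (r,b) \in \Lambda'$ and $t \in \mathbb{R}$, put
$$p_t = \sqrt m\, r \cosh t + b \sinh t, \qquad b_t = \sqrt m\, r \sinh t + b \cosh t, \qquad \kappa_{\lambda}(t) = \sqrt y \Big( p_t^2 - \frac{1}{2\pi y} \Big) e^{-\pi y b_t^2}.$$
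Since $p_t^2 - b_t^2 = 4N(\lambda)$, the functions
$$\theta_0(\tau,t) = \sqrt y \sum_{\lambda \in \Lambda'} e^{-\pi y b_t^2} q^{N(\lambda)} \fe_{\lambda}, \qquad \theta(\tau,t) = \sum_{\lambda \in \Lambda'} \kappa_{\lambda}(t)\, q^{N(\lambda)} \fe_{\lambda}$$
are of the form \eqref{siegel} and have weights $0$ and $2$. For bounded $t$ they are $O(\sqrt y)$ as $y \to \infty$.

\begin{lem}\label{orth}
For every $t$, the function $\theta(\cdot,t)$ is orthogonal to all cusp forms of weight two.
\end{lem}

\begin{proof}
Termwise differentiation gives $\theta = \frac{2}{\pi i}\, \partial_{\tau} \theta_0$. So if $f$ is a cusp form, then $f \cdot \overline{\theta} \dd x \dd y$ is a constant multiple of the differential of $f \cdot \overline{\theta_0} \dd\tau$. This $1$-form is $\Gamma$-invariant and decays exponentially at the cusp, and Stokes' theorem applies.
\end{proof}

\begin{prop}\label{propW}
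The limit $W(\tau) = \lim_{T \to \infty} \frac12 \int_{-T}^T \theta(\tau,t) e^{-|t|} \dd t$ exists, has weight two and is orthogonal to cusp forms. It has the absolutely convergent expansion
$$W(\tau) = \frac{\fw}{2\pi y} + \sum_{\lambda = (r,b) \in \Lambda'} \Big( \frac12 \max\big( \sqrt m\, |r| - |b|,\, 0 \big) - B(b,y) \Big) q^{N(\lambda)} \fe_{\lambda}.$$
\end{prop}

\begin{proof}
From $\frac{\mathrm{d}}{\mathrm{d}t} b_t = p_t$ and $p_t + b_t = e^t (p_0+b)$ we get
\begin{equation}\label{prim}
\kappa_{\lambda}(t)\, e^{-t} = \frac{\mathrm{d}}{\mathrm{d}t} \Big[ \frac{e^{-\pi y b_t^2 - t}}{2\pi \sqrt y} + (p_0+b) \int_0^{b_t \sqrt y} e^{-\pi w^2} \dd w \Big].
\end{equation}
Unless $p_0+b=0$, the number $b_t$ tends to infinity with the sign of $p_0+b$ as $t \to \infty$. Hence in all cases
$$\int_0^{\infty} \kappa_{\lambda}(t)\, e^{-t} \dd t = \frac{|p_0+b|}{2} - \frac{e^{-\pi b^2 y}}{2\pi \sqrt y} - (p_0+b) \int_0^{b \sqrt y} e^{-\pi w^2} \dd w.$$
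Replacing $t$ by $-t$ has the same effect on $\kappa_{\lambda}$ as replacing $p_0 = \sqrt m\, r$ by $-p_0$. Since $|b+p_0| + |b-p_0| = 2\max(|p_0|,|b|)$, we obtain
$$\frac12 \int_{-\infty}^{\infty} \kappa_{\lambda}(t)\, e^{-|t|} \dd t = \frac12 \max\big( |p_0| - |b|,\, 0 \big) - B(b,y).$$

It remains to sum over $\lambda$. By the symmetry $r \mapsto -r$ it is enough to consider $t \ge 0$. Fix $y_0>0$ and let $y \ge y_0$. Then $|\kappa_{\lambda}(t) q^{N(\lambda)}| \ll \sqrt y\, e^{-\varepsilon(p_t^2+b_t^2)}$ with $\varepsilon = \pi y_0/4$. We claim that the sum of $e^{-\varepsilon(p_t^2+b_t^2)}$ over all $\lambda$ with $p_0+b \ne 0$ is bounded for $t \ge 0$. If $m$ is not a square, this is because the points $(p_t,b_t)$ form a lattice whose nonzero vectors satisfy $p_t^2+b_t^2 \ge |4N(\lambda)| \ge 1/m$. If $m$ is a square, then $\lambda$ is determined by the integers $j = \sqrt m (p_0+b)$ and $k = \sqrt m(p_0-b)$, and $p_t^2+b_t^2 = (e^{2t}j^2 + e^{-2t}k^2)/2m$. The Gaussian sum over $j \ne 0$ is $O(e^{-t})$ and the one over $k \in \Z$ is $O(e^t)$, which proves the claim. These $\lambda$ may therefore be integrated term by term.

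For the remaining $\lambda$ we have $p_0+b=0$, $N(\lambda)=0$ and $b_t = be^{-t}$, so \eqref{prim} gives
$$\int_0^T \kappa_{\lambda}(t)\, e^{-t} \dd t = -\frac{e^{-\pi b^2 y}}{2\pi \sqrt y} + \frac{e^{-T} e^{-\pi y (be^{-T})^2}}{2\pi \sqrt y}.$$
The first term is the value of $\int_0^{\infty}$ that we have already counted, and it is summable. If $m$ is not a square, only $\lambda=0$ occurs and the second term tends to zero. If $m$ is a square, then $\lambda = (-b/\sqrt m, b)$ with $b \in \Z$ arbitrary, and $\fe_{\lambda}$ depends only on $b \bmod \sqrt m$. In each residue class the second terms form a Riemann sum for a Gaussian integral. It is bounded for $T \ge 0$ and $y \ge y_0$, and tends to $1/(2\pi \sqrt m\, y)$. Including the factor $\frac12$ and the range $t \le 0$, these limits add up to $\fw/(2\pi y)$.

This proves the expansion. It also shows that the integrals over $[-T,T]$ are $O(\sqrt y)$ for $y \ge y_0$, uniformly in $T$. They have weight two and are orthogonal to cusp forms by Lemma \ref{orth}. Both properties pass to the limit, the second by dominated convergence.
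\end{proof}

\section{The class number sums}

Let $X = [a,b,c]$ be an integral binary quadratic form of discriminant $D = b^2-4ac$, and put
$$X(z) = az^2+bz+c, \qquad p = \frac{a|z|^2+bu+c}{v}, \qquad R = \frac{|X(z)|^2}{v^2}, \qquad \varphi_X(y,z) = \Big( yp^2 - \frac{1}{2\pi} \Big) e^{-\pi y R}.$$
Pulling back $p$, $R$ or $\mathrm{d}z/X(z)$ along $z \mapsto Mz$, for $M \in \Gamma$, amounts to replacing $X$ by $X \circ M$. Direct calculation gives
\begin{equation}\label{ids}
R = p^2 + D = (p-2av)^2 + (2au+b)^2, \qquad X'(z) = i\Big( p - \frac{X(z)}{v} \Big), \qquad \frac{\partial p}{\partial \overline z} = \frac{X(z)}{2iv^2}.
\end{equation}
Class numbers enter through the following count of poles, which is proved like the valence formula. Let $\mathcal{F}_V$ be the part of the standard fundamental domain of $\Gamma$ where $v \le V$.

\begin{lem}\label{valence}
For every integer $D$ and every $y>0$,
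$$\lim_{V \to \infty} \int_{\mathcal{F}_V} \sum_{\mathrm{disc}(X) = D} \varphi_X(y,z) \dd\mu = 2H(-D) + \sum_{b \in \Z,\ b^2=D} B(b,y).$$
\end{lem}

\begin{proof}
If $D=0$, the form $X=0$ contributes $-\frac{1}{2\pi} \cdot \frac{\pi}{3} = 2H(0)$. For $X \ne 0$ define
$$\omega_X = -\frac{1}{2\pi}\, p\, e^{-\pi y (p^2+D)}\, \frac{\mathrm{d}z}{X(z)}.$$
By \eqref{ids}, $\mathrm{d}\omega_X = \varphi_X \dd\mu$ wherever $X(z) \ne 0$. The sum $\omega$ of the $\omega_X$ over the nonzero forms of discriminant $D$ is $\Gamma$-invariant. Away from its poles it converges locally uniformly along with its derivatives, since $2R-D = p^2+R$ is positive definite in $(a,b,c)$. We apply Stokes' theorem to $\omega$ on $\mathcal{F}_V$, with small hyperbolic discs around the poles removed. The paired sides cancel, which leaves the small circles and the top edge.

Poles occur only for $D<0$, at the roots of the definite forms. At a root of $X$ we have $R=0$ and $X'(z) = ip$, so $\omega_X$ has residue $-1/(2\pi i)$. The circle is traversed clockwise, so as it shrinks $\omega_X$ contributes the reciprocal of the order of the stabilizer of $X$ in $PSL_2(\Z)$. The positive and negative definite classes together contribute $2H(-D)$.

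The top edge is traversed from right to left and contributes
$$\frac{1}{2\pi} \int_{-1/2}^{1/2} \sum_{X \ne 0} \frac{p\, e^{-\pi y R}}{X(u+iV)} \dd u.$$
By \eqref{ids}, $R \ge (2au+b)^2$ and $4a^2V^2 \le 2p^2 + 2(p-2aV)^2 \le 4R-2D$. For large $V$, a term with $a \ne 0$ is therefore $O(e^{-\pi y (a^2V^2 + (2au+b)^2)/2})$. Since $a$ and $b$ determine $c$, the sum of these terms tends to zero uniformly in $u$. If $a=0$, then $b^2=D$, $c$ is arbitrary, $p = (bu+c)/V$ and $X(u+iV) = V(p+ib)$. For each such $b$, the sum over $c$ is a Riemann sum of mesh $1/V$ (with one term of size $1/V$ missing if $b=0$). It tends, uniformly in $u$, to
$$\int_{-\infty}^{\infty} \frac{p}{p+ib}\, e^{-\pi y(p^2+b^2)} \dd p.$$
The imaginary part of the integrand is odd, so this equals $2\pi B(b,y)$ by \eqref{B}.
\end{proof}

For $j \in \{0,1\}$ we now define
$$\Theta_j(\tau,z) = \sum_{\substack{X = [a,b,c] \\ b \equiv j \, (2)}} \varphi_X(y,z)\, q^{-D/4}, \qquad \text{and} \qquad \Theta(\tau,z) = \sum_{\substack{(r,j) \in \Lambda' \\ j \in \{0,1\}}} q^{mr^2/4}\, \Theta_j(\tau,z)\, \fe_{(r,j)}.$$
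These are $\Gamma$-invariant in $z$, because $\Gamma$ preserves $D$ and hence the parity of $b$. The lattice $\Lambda \oplus \Z^2$ with quadratic form $N(r,b)+ac$ has the same discriminant form as $\Lambda$, and
$$4\big( N(r,b)+ac \big) = mr^2 - D = p^2 + mr^2 - (p-2av)^2 - (2au+b)^2.$$
Since $(0,2) \in \Lambda$, we see that $\Theta$ is the series \eqref{siegel} for this lattice with $\xi_1 = p$. It therefore has weight two in $\tau$. The next formula is standard; compare Proposition 4.1 of \cite{Fu}.

\begin{lem}\label{poisson}
We have
$$\Theta_j(\tau,z) = -\frac{v^3}{y^{3/2}} \sum_{(a,d) \in \Z^2 \setminus \{0\}} (a\overline{\tau}+d)^2 e^{-\pi v^2 |a\tau+d|^2/y} \sum_{b \equiv j \, (2)} \e\Big( -\frac{\overline{\tau}}{4}(2au+b)^2 - du(au+b) \Big).$$
For fixed $y_0>0$ and $\ell \ge 1$, both $\Theta_j$ and $\Theta$ are $O\big( (y/v^2)^{\ell} \big)$ in the region $y \ge y_0$.
\end{lem}

\begin{proof}
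By \eqref{ids},
$$\varphi_X\, q^{-D/4} = \Big( yp^2 - \frac{1}{2\pi} \Big) e^{-\pi y p^2}\, \e\Big( \overline{\tau} a v p - \overline{\tau} a^2v^2 - \frac{\overline{\tau}}{4} (2au+b)^2 \Big).$$
Apply Poisson summation in $c = vp - av^2 - u(au+b)$, with kernel $\e(dc)$. The formula follows from
$$\int_{-\infty}^{\infty} \Big( yp^2 - \frac{1}{2\pi} \Big) e^{-\pi y p^2} \e(pw) \dd p = -\frac{w^2}{y^{3/2}}\, e^{-\pi w^2/y}, \qquad w = v(a\overline{\tau}+d),$$
together with $e^{-\pi w^2/y}\, \e(-avw) = e^{-\pi |w|^2/y}$. For $y \ge y_0$ the sums over $b$ and $r$ are bounded. Using $e^{-h} \ll h^{-\ell-3/2}$ for $h>0$ leaves $(y/v^2)^{\ell} \sum_{(a,d) \ne 0} |a\tau+d|^{-2\ell-1}$, and this last sum is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Lemma \ref{poisson}, the integrals of $\Theta_j$ and $\Theta$ over $z \in \Gamma \backslash \HH$ converge absolutely and locally uniformly in $\tau$. In particular, $I(\tau) = \int_{\Gamma \backslash \HH} \Theta \dd\mu$ has weight two. Fourier coefficients in $x$ may be computed under the integral sign, so Lemma \ref{valence} gives
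$$\int_{\Gamma \backslash \HH} \Theta_j \dd\mu = 2 \sum_{D \equiv j \, (4)} H(-D)\, q^{-D/4} + \sum_{b \equiv j \, (2)} B(b,y)\, q^{-b^2/4}.$$
Both series converge absolutely, since $H$ grows polynomially and $0 \le B(b,y) \le e^{-\pi b^2y}/(2\pi\sqrt y)$.

We have $\langle (r,b),\beta \rangle = -r$, so the first coordinates of the vectors in a coset $\gamma \in A$ are exactly the numbers $r \in \Z - \langle \gamma,\beta \rangle$. For each of them there is one $j \in \{0,1\}$ with $(r,j) \in \gamma$. As $D$ runs through $j + 4\Z$, the exponent $n = (mr^2-D)/4$ runs through $\Z - Q(\gamma)$. Therefore
$$I(\tau) = 2 \sum_{\gamma \in A} \sum_{n \in \Z - Q(\gamma)} \sum_{r \in \Z - \langle \gamma,\beta \rangle} H(4n-mr^2)\, q^n \fe_{\gamma} + \sum_{\lambda = (r,b) \in \Lambda'} B(b,y)\, q^{N(\lambda)} \fe_{\lambda}.$$
When we add the expansion of Proposition \ref{propW}, the terms $B(b,y)$ cancel. Hence \eqref{F} converges absolutely and $F^* = -6(I+W)$, which has weight two. Since $F$ involves only nonnegative powers of $q$, it is holomorphic on $\HH$ and at the cusp.
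\end{proof}

\section{The Petersson scalar product}

As $W$ is orthogonal to cusp forms, we only need to compute $(f,I)$. We first write the average of $\Theta$ over $u$ as a Poincar\'e series (compare section 5 of \cite{Bo}). Let $\vartheta(\tau) = \sum_{l \in \Z} q^{l^2/m} \fe_{l\beta}$.

\begin{lem}\label{poincare}
For every $v>0$,
$$\int_0^1 \Theta(\tau,u+iv) \dd u = -2v^3 \sum_{k=1}^{\infty} k^2 \sum_{M \in \Gamma_{\infty} \backslash \Gamma} \Big( y^{-3/2} e^{-\pi k^2v^2/y}\, \vartheta \Big) \Big|_2 M.$$
\end{lem}

\begin{proof}
Lemma \ref{poisson} says that $\Theta = -v^3 \sum_{(a,d) \ne 0} e^{-\pi v^2 |a\tau+d|^2/y} g_{(a,d)}$, where
$$g_{(a,d)}(\tau,u) = \frac{(a\overline{\tau}+d)^2}{y^{3/2}} \sum_{(r,b) \in \Lambda'} q^{mr^2/4}\, \e\Big( -\frac{\overline{\tau}}{4}(2au+b)^2 - du(au+b) \Big) \fe_{(r,b)}$$
does not depend on $v$. Substituting $b \mapsto -b$ shows that $g_{(-a,-d)} = g_{(a,d)}$. Replacing $\tau$ by $M\tau$ in $|a\tau+d|^2/y$ is the same as replacing $(a,d)$ by $(a,d)M$. If $1$, $x$ and $|\tau|^2$ are linearly independent over $\mathbb{Q}$, then $|a\tau+d|^2$ determines $\pm(a,d)$, so we can compare coefficients in $\Theta|_2 M = \Theta$, viewed as an identity of general Dirichlet series in $v^2$. This gives $g_{(a,d)}|_2 M = g_{(a,d)M}$ for a dense set of $\tau$, and by continuity for all $\tau$.

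Every nonzero $(a,d)$ equals $\pm(0,k)M$ for a unique $k \ge 1$ and $M \in \Gamma_{\infty} \backslash \Gamma$. Integrating $g_{(0,k)}$ over $u$ keeps only the vectors with $b=0$, which are the multiples of $\beta$. So $\int_0^1 g_{(0,k)} \dd u = k^2 y^{-3/2} \vartheta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Put $G(z) = (f,\Theta(\cdot,z))$ and $c_l = c(l^2/m,l\beta) = c_{-l}$. By the bound in Lemma \ref{poisson}, $G$ is a continuous function on $\Gamma \backslash \HH$ of rapid decay, and
$$\int_{\Gamma \backslash \HH} G \dd\mu = (f,I) = -\frac16 (f,F^*).$$
We unfold the Poincar\'e series of Lemma \ref{poincare} and use $\int_0^{\infty} y^{-3/2} e^{-\pi \xi^2/y - \pi \eta^2 y} \dd y = \xi^{-1} e^{-2\pi \xi\eta}$ for $\xi,\eta>0$:
$$\int_0^1 G \dd u = -4v^3 \sum_{k,l \ge 1} k^2 c_l \int_0^{\infty} y^{-3/2} e^{-\pi k^2v^2/y - 4\pi l^2 y/m} \dd y = -4v^2 \sum_{k,l \ge 1} k\, c_l\, e^{-4\pi k l v/\sqrt m}.$$
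The unfolded integral converges absolutely. Indeed, $f$ decays exponentially as $y \to \infty$, while as $y \to 0$ we have $\|f\| \ll y^{-1}$ and $\|\vartheta\| \ll y^{-1/2}$, and the sum over $k$ decays exponentially. The bound on $f$ also gives $c_l = O(l^2)$. For $\mathrm{Re}(s)>2$ we may therefore integrate term by term:
$$\mathcal{R}(G,s) = -4\, \Gamma(s+1) \Big( \frac{\sqrt m}{4\pi} \Big)^{s+1} \zeta(s)\, L(f,s+1).$$
This continues $L(f,s)$ meromorphically. At $s=1$ the left side has at most a simple pole and $\zeta(s)$ has a simple pole of residue $1$, so $L(f,s)$ is holomorphic at $s=2$. Comparing residues by \eqref{RS} gives $-\frac{1}{2\pi}(f,F^*) = -\frac{m}{4\pi^2} L(f,2)$, as claimed.
\end{proof}

It remains to match Theorem \ref{main} with the formulation in \cite{W}. The weight two Eisenstein series $E_2^*$ for $\rho$ is orthogonal to cusp forms and has the shape $E_2 + \mathrm{const}/y$, where $E_2$ is a $q$-series with constant term $\fe_0$ (see \cite{W3}). The \textbf{Poincar\'e square series} $Q_{2,1/m,\beta}$ is the sum of $E_2$ and the cusp form whose Petersson product with each cusp form $f$ is $\frac{m}{2\pi}L(f,2)$.

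\begin{cor}\label{PSS}
For every positive $m \equiv 0,1 \, (4)$ we have $F = Q_{2,1/m,\beta}$.
\end{cor}

\begin{proof}
The function $h = F^* - E_2^*$ has weight two and equals $F - E_2 + \mathfrak{v}/y$ for a constant vector $\mathfrak v$. The operator $y^2 \partial_{\overline{\tau}}$ lowers the weight by two, so $\mathfrak v$ is $\rho$-invariant. Hence $h \cdot \overline{\mathfrak v} \dd\tau$ is a $\Gamma$-invariant $1$-form. Its coefficient tends to zero at the cusp, and its differential is a nonzero constant times $\|\mathfrak v\|^2 y^{-2} \dd x \dd y$. Stokes' theorem forces $\mathfrak v = 0$. So $h = F - E_2$ is a cusp form, and $(f,h) = (f,F^*) = \frac{m}{2\pi}L(f,2)$ for all cusp forms $f$.
\end{proof}

In particular $F=E_2$ whenever there are no nonzero cusp forms, which is the starting point for the class number identities in sections 5 and 6 of \cite{W}.

\end{document}
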